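# Exact Al'tshuler-Aronov-Spivak Law for Disordered Loops in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a disordered conducting loop in a magnetic flux, with arbitrary contacts and one single-mode section. We show that after fast-phase averaging the Al'tshuler-Aronov-Spivak oscillations have exactly the shape and the sign predicted by weak localization theory, at any strength of disorder. We find all the line shapes that ensembles of such loops can produce, and prove that the flux acts monotonically on the whole counting statistics. For a chain of loops we obtain the flux dependence of the inverse localization length in closed form.

## 1 Introduction

An electron that goes around a magnetic flux $\Phi$ acquires the phase $\phi=2\pi\Phi/\Phi_0$ [1]. Al'tshuler, Aronov and Spivak (AAS) predicted that the average conductance of a disordered sample has period $\pi$ in $\phi$ [2], and this was soon observed [3]. For a thin ring, weak localization theory gives a correction proportional to
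$$-\frac{\sinh\lambda}{\cosh\lambda-\cos2\phi},\tag{1}$$
where $\lambda$ is the ratio of the perimeter to the coherence length [4]. The theory extends to networks [5], but it is perturbative and requires diffusive wires with many channels.

Outside that regime the period is well understood [6, 7]. Cattaneo, Gamba, Kolokolov and Martellini [8] derived it for a one-dimensional loop with arbitrary disorder and a symmetric cross-junction, by averaging over the fast phase $kL$. The line shape has been computed for particular contacts: analytically for a weakly disordered ring at high temperature [9], and numerically for a ring with random phases in its arms [10]. Chains of loops are known to be localized in typical cases [11] and to have delocalizing resonances [8, 12]. To our knowledge, neither the sign nor the shape of the effect has been determined for general contacts and disorder.

In the present paper we solve this problem for any loop that contains a single-mode section. The rest of the sample and the two leads are arbitrary, so the model of Ref. [8] is a special case. We obtain the following results.

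- The averaged conductance of every sample is a constant plus a non-negative multiple of (1), with an explicit effective $\lambda$. A sequence of harmonics $-g_n\cos2n\phi$ is produced by some ensemble if and only if $(g_n)$ is completely monotone and $\sum ng_n\le1/2$ (section 3).
- The generating function of the counting statistics is monotone in the flux on $[0,\pi/2]$. For a single-channel lead, so are all moments of the resistance (section 4).
- The single-mode hypothesis cannot be dropped: with two modes carrying the flux the sign can be reversed (section 5).
- In a chain of loops the localization length either does not depend on the flux or increases strictly on $[0,\pi/2]$. In the second case delocalization is possible only at a quarter of a flux quantum, and there it can occur (section 6).

## 2 Scattering matrix of a loop in a magnetic flux

We consider non-interacting spinless electrons at a fixed Fermi momentum $k$. The leads have $n_1,n_2\ge1$ channels, and the field does not enter the conductor. We cut a clean single-mode segment of length $L$ out of the loop, and choose the gauge so that the whole phase $\phi$ is acquired on this segment.

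What remains includes the junctions and all the impurities, and is invariant under time reversal. Its scattering matrix is therefore unitary and symmetric:
$$\mathcal S=\begin{pmatrix}S_0&W\\ W^T&R\end{pmatrix}.\tag{2}$$
The block $S_0$ refers to the leads and the $2\times2$ block $R$ to the ends of the segment. Nothing else is assumed about $\mathcal S$.

Put $z=e^{i\theta}$ with $\theta=kL$, $c=\cos\phi$ and $s=\sin\phi$. The segment has scattering matrix $z\sigma$, where
$$\sigma=\begin{pmatrix}0&e^{i\phi}\\ e^{-i\phi}&0\end{pmatrix}=c\,\sigma_1+is\,\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $X^\sharp$ be the adjugate of a $2\times2$ matrix $X$, and put $b=R_{12}$, $\delta=\det R$. Closing the loop gives
$$S=S_0+W(z^{-1}\sigma-R)^{-1}W^T=S_0+\frac zD\,W(\sigma+zR^\sharp)W^T,\tag{3}$$
$$D=\det(1-zR\sigma)=1-2bcz-\delta z^2 .$$

Let $r$ and $r_0$ be the blocks of $S$ and $S_0$ that describe reflection in the first lead, and let $W_1$ consist of the corresponding rows of $W$. With $t$ the transmission matrix, the two-terminal conductance in units of $e^2/2\pi\hbar$ is [13]
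$$g=\operatorname{Tr}t^\dagger t=n_1-\|r\|^2,\qquad \|X\|^2=\operatorname{Tr}X^\dagger X.\tag{4}$$

We write $\langle\cdot\rangle$ for the uniform average over $\theta$ at fixed $\mathcal S$. This is the fast-phase average of Ref. [8]. An *ensemble* is any probability law for $\mathcal S$, with $\theta$ uniform and independent of $\mathcal S$. The average over $\mathcal S$ is denoted by $\mathsf E$.

The shift $(\theta,\phi)\to(\theta+\pi,\phi+\pi)$ leaves $S$ unchanged, and $S(-\phi)=S(\phi)^T$. This gives the known period $\pi$ and lets us restrict attention to $0\le\phi\le\pi/2$.

We shall often assume that the singular values $\rho_1,\rho_2$ of $R$ are less than 1, so that $D\ne0$ for $|z|\le1$. Such $\mathcal S$ are dense, because $\det(1-R^\dagger R)$ is a non-zero real analytic function on the connected manifold of symmetric unitary matrices. Averages of continuous functions of $S$ depend continuously on $\mathcal S$, since $S$ is unitary and $D$ has at most two zeros. The general case then follows by taking limits.

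## 3 Exact form of the AAS effect

We begin with the moments $\mu_j=\langle z^j/|D|^2\rangle$. The method is the standard one for Bernstein-Szegő weights [14], and related sums appear in Ref. [9].

Since $1/D$ is analytic in the closed disc and $D(0)=1$, the average $\langle\bar z^j/\bar D\rangle$ equals 1 for $j=0$ and vanishes for $j>0$. For $j=0,1,2$ this reads
$$\mu_0-2bc\mu_1-\delta\mu_2=1,\qquad \bar\mu_1=2bc\mu_0+\delta\mu_1,\qquad\bar\mu_2=2bc\bar\mu_1+\delta\mu_0 .$$
The solution is
$$\mu_0=\frac1{(1-|\delta|^2)(1-|\eta|^2c^2)},\qquad\mu_1=c\bar\eta\mu_0,\qquad\eta=\frac{2(b+\delta\bar b)}{1-|\delta|^2}.\tag{5}$$
Note that $\eta=2b+\delta\bar\eta$. Positivity of $\mu_0$ at $c=1$ gives $|\eta|<1$.

For matrices $A,B$ independent of $z$, completing the square with (5) yields
$$\Big\langle\frac{\|A+zB\|^2}{|D|^2}\Big\rangle=\frac1{1-|\delta|^2}\Big[\|B\|^2+\frac{\|A+c\bar\eta B\|^2}{1-|\eta|^2c^2}\Big].\tag{6}$$
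We take $A=W_1\sigma W_1^T$ and $B=W_1R^\sharp W_1^T$. Then
$$A+c\bar\eta B=c\,W_1PW_1^T+is\,W_1\epsilon W_1^T,\qquad P=\sigma_1+\bar\eta R^\sharp .$$
The first term is symmetric and the second is antisymmetric, so they are orthogonal. The sign of the effect will come from the identity
$$\det P=\bar\eta^2\delta+2b\bar\eta-1=-(1-|\eta|^2).\tag{7}$$

Let $M=W_1^\dagger W_1$ and $m=\det M$. By polar decomposition, $W_1XW_1^T$ has the same non-zero singular values as the $2\times2$ matrix $M^{1/2}X(M^{1/2})^T$. For $X=\epsilon$ this matrix is $\sqrt m\,\epsilon$. For $X=P$ call its singular values $p_1\ge p_2$. By (7) they satisfy $p_1p_2=m(1-|\eta|^2)$. Hence
$$\|A+c\bar\eta B\|^2=c^2(p_1^2+p_2^2)+2ms^2=c^2(p_1-p_2)^2+2m(1-|\eta|^2c^2).$$
Since $\langle r\rangle=r_0$, we obtain
$$\langle\|r\|^2\rangle=\|r_0\|^2+\frac{\|B\|^2+2m}{1-|\delta|^2}+\frac{(p_1-p_2)^2}{1-|\delta|^2}\,\frac{c^2}{1-|\eta|^2c^2}.\tag{8}$$
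Only the last term depends on the flux, and its coefficient is non-negative.

Unitarity also bounds this coefficient from above. The derivation of (8) applies to the whole matrix $S$, with $W$ in place of $W_1$. Since $\|S\|^2$ is constant, the two singular values coincide in that case. Now $W_1PW_1^T$ is a submatrix of $WPW^T$, and $W^\dagger W=1-R^\dagger R$. Therefore
$$(p_1-p_2)^2\le p_1^2\le(1-\rho_1^2)(1-\rho_2^2)(1-|\eta|^2).\tag{9}$$

Next, $2(b+\delta\bar b)=\operatorname{Tr}\sigma_1(R-\delta\overline{R^\sharp})$. For $\delta\neq0$ the matrix in parentheses equals $R-|\delta|^2(R^\dagger)^{-1}$. Its singular values are thus $\rho_1(1-\rho_2^2)$ and $\rho_2(1-\rho_1^2)$, which is also true for $\delta=0$. The modulus of the trace is at most their sum, so $|\eta|\le(\rho_1+\rho_2)/(1+\rho_1\rho_2)$. Consequently
$$1-|\eta|^2\ge\frac{(1-\rho_1^2)(1-\rho_2^2)}{(1+\rho_1\rho_2)^2}\ge\Big[\frac{(1-\rho_1^2)(1-\rho_2^2)}{1-|\delta|^2}\Big]^2,\tag{10}$$
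where the last step uses $(1-\rho_1^2)(1-\rho_2^2)\le(1-\rho_1\rho_2)^2$.

Define $\alpha$ and $q\in[0,1)$ by
$$\frac{(p_1-p_2)^2}{1-|\delta|^2}=\alpha\,(1-|\eta|^2)^{3/2},\qquad|\eta|=\frac{2\sqrt q}{1+q}.\tag{11}$$
Equations (9) and (10) give $\alpha\le1$. The last term of (8) becomes
$$\alpha\,\frac{(1-q)^3}{1+q}\,\frac{c^2}{1-2q\cos2\phi+q^2}=\frac\alpha2(1-q)^2\Big[\frac1{1+q}+\sum_{n\ge1}q^{n-1}\cos2n\phi\Big].$$
We have thus proved that *for every sample*
$$\boxed{\ \langle g\rangle=g_0-\frac\alpha2(1-q)^2\sum_{n\ge1}q^{n-1}\cos2n\phi,\qquad0\le\alpha\le1,\quad0\le q<1,\ }\tag{12}$$
*where $g_0$ does not depend on the flux.* The case where $R$ has a singular value 1 follows by passing to a convergent subsequence of $(\alpha,q)$. If $q\to1$, the oscillating part, which is bounded by $(1-q)/2$, disappears.

With $q=e^{-\lambda}$, Eq. (12) is the law (1), and $q=0$ is its limit $\lambda\to\infty$. By (8), $\langle g\rangle$ is non-decreasing on $[0,\pi/2]$.

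For an ensemble write $\mathsf E\langle g\rangle=\text{const}-\sum_{n\ge1}g_n\cos2n\phi$. Then $g_n=\frac12\mathsf E[\alpha(1-q)^2q^{n-1}]$, and hence
$$\sum_{i=0}^j(-1)^i\binom ji g_{n+i}\ge0\quad(n\ge1,\ j\ge0),\qquad\qquad\sum_{n\ge1}n\,g_n\le\frac12 .\tag{13}$$

Conversely, suppose that a non-zero sequence satisfies (13). By Hausdorff's moment theorem, $g_n=\int_{[0,1]}q^{n-1}d\nu(q)$ for a positive measure $\nu$. The second condition shows that $\nu(\{1\})=0$ and that $\alpha:=2\int(1-q)^{-2}d\nu\le1$. In section 5 we construct a sample for every pair $(\alpha,q)$. Drawing $q$ from the probability law $(2/\alpha)(1-q)^{-2}d\nu$ then reproduces the sequence.

Thus *the conditions (13) are necessary and sufficient for $(g_n)$ to be the AAS harmonics of an ensemble.* Maximizing over $q$ gives the optimal universal bounds
$$g_n\le\frac{2(n-1)^{n-1}}{(n+1)^{n+1}},\qquad\text{that is,}\qquad g_1\le\tfrac12,\quad g_2\le\tfrac2{27},\quad g_3\le\tfrac1{32},\ \dots\tag{14}$$

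## 4 Higher moments and counting statistics

We now show that the monotonicity extends beyond the mean conductance. By a *form* we mean a complex linear combination of $\cos\theta$, $\sin\theta$ and $c$, with $0\le c\le1$. Jensen's formula gives, for real $a$ and complex $\zeta$,
$$\langle\ln|a\cos\theta+\zeta|\rangle=\ln\max_\pm\tfrac12\big|\zeta\pm\sqrt{\zeta^2-a^2}\big|.\tag{15}$$
We need three properties of forms.

(i) *$\langle\ln|\ell|\rangle$ is non-decreasing in $c$.* For real $\zeta$ the right side of (15) is non-decreasing in $|\zeta|$, which settles the case of real forms. For a complex form we use
$$\ln|\ell|=\ln2+\int_0^{2\pi}\ln|\operatorname{Re}(e^{i\psi}\ell)|\,\frac{d\psi}{2\pi}.$$
This property is a degree-two case of the inequality of de Bruijn and Springer [15].

(ii) *If $\ell$ never vanishes, $\langle\ln|\ell|\rangle$ does not depend on $c$.* Write $z\ell=a_0+a_1cz+a_2z^2$. At $c=0$ both zeros, counting those at infinity, lie on the same side of the unit circle. They cannot cross it as $c$ varies, so the average equals $\ln\max(|a_0|,|a_2|)$.

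(iii) *If $\langle\ln|\ell_0|\rangle$ is finite and independent of $c$, then $\langle|\ell/\ell_0|^p\rangle$ is non-decreasing in $c$ for every form $\ell$ and every $p>0$.* This follows by applying (i) to the forms $\ell-xe^{i\psi}\ell_0$ in the identity
$$|w|^p=p^2\int_0^\infty dx\,x^{p-1}\int_0^{2\pi}\frac{d\psi}{2\pi}\,\ln\frac{|w-xe^{i\psi}|}{x},\qquad w=\ell/\ell_0 .$$

Suppose first that $n_1=1$. Then $W_1\epsilon W_1^T=0$, so by (3) both $\bar zD$ and $\bar zDr$ are forms. Moreover $\langle\ln|D|\rangle=0$ for every $\mathcal S$, since $D$ has no zeros in the open disc. Hence (iii) applies to $r$, and $|r|^2=1-g$. Expanding in powers of $|r|$ with positive coefficients, we find that *for every $p>0$ the averages*
$$\langle(1-g)^p\rangle,\qquad\langle-\ln g\rangle,\qquad\langle g^{-p}\rangle,\qquad\langle(1/g-1)^p\rangle\tag{16}$$
*are non-increasing in $\phi$ on $[0,\pi/2]$.* The value $+\infty$ is allowed.

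For leads with any number of channels we consider the generating function of the cumulants of the transmitted charge [16]. For real $\chi$ it is
$$\mathcal F(\chi)=\big\langle\ln\det[1+(e^\chi-1)t^\dagger t]\big\rangle=n_1\chi+\big\langle\ln\det(1+y\,r^\dagger r)\big\rangle,\qquad y=e^{-\chi}-1>-1 .\tag{17}$$
Assume $\rho_1,\rho_2<1$ and define
$$J=(1+yr_0r_0^\dagger)^{-1},\qquad C=W_1^\dagger JW_1\ge0,\qquad\tilde R=R-yW_1^Tr_0^\dagger JW_1,\qquad Z=\bar z\sigma-\tilde R.$$
The matrix $\tilde R$ is symmetric because $r_0$ is. We use
$$\det(1+yr^\dagger r)=\det\begin{pmatrix}1&r\\-yr^\dagger&1\end{pmatrix},\qquad\begin{pmatrix}1&r_0\\-yr_0^\dagger&1\end{pmatrix}^{-1}=\begin{pmatrix}J&-r_0\bar J\\yr_0^\dagger J&\bar J\end{pmatrix}.$$
Inserting the first expression in (3) and applying $\det(1+XY)=\det(1+YX)$ gives
$$|D|^2\frac{\det(1+yr^\dagger r)}{\det(1+yr_0^\dagger r_0)}=\det\begin{pmatrix}Z&-y\bar C\\C&Z^\dagger\end{pmatrix}=|\det Z|^2+y\|C^{1/2}Z^\sharp\bar C^{1/2}\|^2+y^2d^2,\tag{18}$$
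where $d=\det C$.

Now put
$$\tilde D=\det(1-z\tilde R\sigma)=-z^2\det Z,\qquad Y=C^{1/2}(c\sigma_1-z\tilde R)^\sharp\,\bar C^{1/2}.$$
Split $zZ$ into its symmetric part $c\sigma_1-z\tilde R$ and its antisymmetric part $is\epsilon$. This gives
$$\|C^{1/2}Z^\sharp\bar C^{1/2}\|^2=\|Y\|^2+2ds^2,\qquad ds^2=d\tilde D+\det Y .$$
The right side of (18) is therefore
$$|\ell_0|^2+yH,\qquad\ell_0=\bar z(\tilde D+yd),\qquad H=|Y_{11}+\bar Y_{22}|^2+|Y_{12}-\bar Y_{21}|^2.\tag{19}$$
Here $\ell_0$ is a form, and $H$ is a sum of squares of real forms.

For $y>0$ the whole expression (19) is a sum $\sum\ell_i^2$ of squares of real forms. Up to a constant, its logarithm is the mean of $2\ln|\sum\xi_i\ell_i|$ over independent standard Gaussians $\xi_i$. By (i) its fast-phase average is non-decreasing in $c$.

For $-1<y<0$ the left side of (18) is positive, so $|y|H<|\ell_0|^2$ and $\ell_0$ never vanishes. We expand
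$$\ln(|\ell_0|^2+yH)=2\ln|\ell_0|-\sum_{n\ge1}\frac{|y|^n}{n}\frac{H^n}{|\ell_0|^{2n}}.$$
By (ii) the first term has constant average. Each $H^n$ is a positive multiple of the Gaussian mean of the $2n$-th power of a real form. By (iii) the average of the whole expression is non-increasing in $c$.

Since $\langle\ln|D|\rangle=0$ and $\chi$ has the sign opposite to $y$, we conclude that *for every sample and every real $\chi\ne0$, the function $\mathcal F(\chi)/\chi$ is non-decreasing in $\phi$ on $[0,\pi/2]$.*

## 5 Explicit computations

We first show that every pair $(\alpha,q)$ in (12) occurs. Take single-channel leads, a rotation $V$ with first row $(\cos\psi,\sin\psi)$, and
$$S_0=-\sqrt q\,V\sigma_1V^T,\qquad W=\sqrt{1-q}\,V,\qquad R=\sqrt q\,\sigma_1 .$$
The matrix (2) is symmetric and unitary. We find
$$\delta=-q,\qquad\eta=\frac{2\sqrt q}{1+q},\qquad P=\frac{1-q}{1+q}\sigma_1,\qquad p_1=\frac{(1-q)^2}{1+q}|\sin2\psi|,\qquad p_2=0 .$$
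Equation (11) gives $\alpha=\sin^22\psi$, which covers $[0,1]$.

Next consider the one-parameter junction of section 4 of Ref. [8], which keeps a circulating wave in the loop with probability $\kappa^2$. Let $\tau_0$ be the transmission probability of the disordered wire. After a shift of $\theta$, the formula given there is equivalent to
$$1-g=\frac{(1-\kappa^2)^2(1-\tau_0)}{|1-2\kappa\sqrt{\tau_0}\,cz+\kappa^2z^2|^2}.$$
Equation (5) with $b=\kappa\sqrt{\tau_0}$ and $\delta=-\kappa^2$ yields
$$\langle g\rangle=1-\frac{(1-\kappa^4)(1-\tau_0)}{(1+\kappa^2)^2-4\kappa^2\tau_0\cos^2\phi},\tag{20}$$
which is smallest at zero flux. The quantity averaged in Ref. [8] is $g/(1-g)=|r|^{-2}-1$, and in this example it is largest at zero flux. There is no conflict with (16), which involves only positive powers of $|r|$.

Finally, we show that the sign is not universal when two modes carry the flux. Take single-channel leads with ports $e_1,e_2$, and two segments with ends $e_3,e_4$ and $e_5,e_6$. The segments have matrices $z_1\sigma$ and $z_2\sigma$, with the same $\phi$ and independent uniform phases. Let the junction be the real symmetric orthogonal matrix that exchanges
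$$\frac{e_1+e_2}{\sqrt2}\leftrightarrow e_3,\qquad e_4\leftrightarrow\frac{e_5+2e_6}{\sqrt5},\qquad\frac{e_1-e_2}{\sqrt2}\leftrightarrow\frac{2e_5-e_6}{\sqrt5}.$$
Every path crosses the second segment exactly once. In the basis $(e_1\pm e_2)/\sqrt2$,
$$S=z_2\begin{pmatrix}\frac45c\,z_1^2&z_1e^{i\phi}(\frac35c-is)\\[2pt] z_1e^{-i\phi}(\frac35c+is)&-\frac45c\end{pmatrix}.$$
The amplitude $r$ is half the sum of these entries:
$$r=z_1z_2\big(1-\tfrac25c^2+\tfrac45ic\sin\theta_1\big).$$
Hence
$$\langle g\rangle=\tfrac4{25}\cos^2\phi\,(3-\cos^2\phi).\tag{21}$$
This decreases strictly from $8/25$ to 0 on $[0,\pi/2]$, although there is no spin-orbit coupling. A geometric change of sign was known for transmission probabilities of multiterminal networks [5], whereas (21) is a two-terminal conductance. We leave open whether isotropic mixing of the modes restores a universal sign.

## 6 Chain of loops

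Consider $n$ loops in series, joined by single-channel wires and threaded by fluxes $\phi_j$. The wires may contain any potential, which we include in the $4\times4$ matrices $\mathcal S_j$. The phases $\theta_j$ are independent and uniform, and $\langle\cdot\rangle$ now averages over all of them. We exclude elements that are opaque for all $\theta$ and $\phi$.

Fix all phases except $\theta_j$. Each of the other loops has a unitary $2\times2$ scattering matrix, whose two transmission amplitudes have equal modulus. A gauge transformation makes this matrix symmetric without changing $g$. Relative to loop $j$, the whole chain is thus a sample of the kind described in section 2. It follows that *the mean conductance of the chain is non-decreasing, and all the averages (16) are non-increasing, in each $\phi_j\in[0,\pi/2]$.*

The mean logarithm can be computed explicitly. For one element label the leads $1,2$ and the ends of the segment $3,4$. Equation (3) gives
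$$Dt=\mathcal S_{12}+z(\beta e^{i\phi}+\beta'e^{-i\phi})+z^2\bar{\mathcal S}_{12}\det\mathcal S,$$
$$\beta=\mathcal S_{14}\mathcal S_{23}-\mathcal S_{12}\mathcal S_{34},\qquad\beta'=\mathcal S_{13}\mathcal S_{24}-\mathcal S_{12}\mathcal S_{34}.$$
The coefficient of $z^2$ is the cofactor of $\mathcal S_{12}$, which we have rewritten using unitarity.

Each of $-\beta$ and $-\beta'$ is a $2\times2$ minor of $\mathcal S$ that equals its complementary minor, by symmetry. Jacobi's identity for the minors of the inverse matrix then gives $\beta=\bar\beta\det\mathcal S$, and likewise for $\beta'$. Thus $\beta$ and $\beta'$ are real multiples of $\sqrt{\det\mathcal S}$. Dividing $Dt$ by $z\sqrt{\det\mathcal S}$ and using (15), we obtain
$$h(\phi):=\langle\ln|t|\rangle=\ln\max_\pm\tfrac12\Big|\zeta\pm\sqrt{\zeta^2-4|\mathcal S_{12}|^2}\Big|,\qquad\zeta=|\beta+\beta'|\cos\phi+i|\beta-\beta'|\sin\phi.\tag{22}$$

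By (16), $h$ is non-decreasing on $[0,\pi/2]$. It is in fact either constant or strictly increasing. The level sets of (22) in the $\zeta$-plane are the ellipses with foci $\pm2|\mathcal S_{12}|$, together with the focal segment, where the value is smallest. Suppose that two different fluxes give the same level.

- If the level set is an ellipse, its equation is linear in $c^2$ and holds for two values of $c^2$. It therefore holds for all of them.
- If it is the focal segment, then $\beta=\beta'$ and $\zeta(\pi/2)=0$. So $h(\pi/2)$ is the smallest possible value, and $h$ is constant by monotonicity.

To pass to the chain we use the additivity of the mean logarithm, an idea due to Anderson, Thouless, Abrahams and Fisher [17]. Here it requires no random phases in the connecting wires. The transmission amplitude of the first $j$ elements satisfies
$$t^{(j)}=\frac{t^{(j-1)}t_j}{1-f_j},$$
where $f_j$ is the product of the two reflection amplitudes that face each other.

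For $|z_i|<1$ the segments absorb, so $f_j$ is analytic in $z_1,\dots,z_j$ with $|f_j|<1$. The mean value theorem gives $\langle\ln|1-f_j|\rangle=\ln|1-f_j(0)|$. To justify this on the boundary, replace $f_j$ by $xf_j$ and let $x\uparrow1$, noting that $|1-xf_j|^2/x$ is monotone in $x$. At $z_1=\dots=z_j=0$ no flux appears. Hence
$$\langle\ln|t^{(n)}|\rangle=\sum_{j=1}^nh_j(\phi_j)+\text{a term independent of all the fluxes}.\tag{23}$$

Now let $(\mathcal S_j)$ be any stationary ergodic sequence and let all the fluxes equal $\phi$, with $\mathsf E\,h(\phi)>-\infty$. The norm of the transfer matrix lies between $1/|t^{(n)}|$ and $2/|t^{(n)}|$. By the Furstenberg-Kesten theorem [18], $-n^{-1}\ln|t^{(n)}|$ converges almost surely and in mean to a constant $\gamma(\phi)\ge0$, the inverse localization length. Equation (23) gives
$$\boxed{\ \gamma(\phi)=\gamma(\pi/2)+\mathsf E\,\big[h(\pi/2)-h(\phi)\big].\ }\tag{24}$$
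Therefore *either $\gamma$ does not depend on the flux, or it decreases strictly on $[0,\pi/2]$. In the second case it is positive except possibly at $\phi=\pi/2$.* The resonance of Ref. [8] uses identical loops, and so lies outside the assumption of independent phases.

The exceptional case does occur. Use clean connecting wires, and attach each loop through a reflectionless beam splitter
$$\frac1{\sqrt2}\begin{pmatrix}1&e^{i\psi}\\1&-e^{i\psi}\end{pmatrix},$$
as in the loop mirror of fibre optics [19]. If at zero flux the wire forming the loop has transmission amplitude $\vartheta$ and reflection amplitudes $\varrho,\varrho'$, the element reflects with amplitude
$$r=\tfrac12(\varrho+e^{2i\psi}\varrho')+e^{i\psi}\vartheta\cos\phi .$$
The first term vanishes for clean loops of arbitrary lengths. For $\psi=\pi/2$ it also vanishes for any random potential that is mirror symmetric about the midpoint of the loop, where we place the segment.

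In both cases every realization of the chain has $g=1$ at $\phi=\pi/2$, at every energy at which the splitter has this form. A different chain with a continuum of extended states at the same flux was found in Ref. [12]. For our chain, Eq. (24) also gives the localization length at all other fluxes:
$$\gamma(\phi)=-\tfrac12\,\mathsf E\big\langle\ln(1-|\vartheta|^2\cos^2\phi)\big\rangle .\tag{25}$$
For clean loops this is $-\ln|\sin\phi|$. The localization length thus diverges as $(\phi-\pi/2)^{-2}$ when the flux approaches a quarter of a quantum.

## References

1. Y. Aharonov and D. Bohm, Phys. Rev. 115 (1959) 485.
2. B.L. Al'tshuler, A.G. Aronov and B.Z. Spivak, JETP Lett. 33 (1981) 94.
3. D.Yu. Sharvin and Yu.V. Sharvin, JETP Lett. 34 (1981) 272.
4. A.G. Aronov and Yu.V. Sharvin, Rev. Mod. Phys. 59 (1987) 755.
5. C. Texier and G. Montambaux, Phys. Rev. Lett. 92 (2004) 186801.
6. D.A. Browne, J.P. Carini, K.A. Muttalib and S.R. Nagel, Phys. Rev. B 30 (1984) 6798.
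7. M. Murat, Y. Gefen and Y. Imry, Phys. Rev. B 34 (1986) 659; A.D. Stone and Y. Imry, Phys. Rev. Lett. 56 (1986) 189.
8. A.S. Cattaneo, A. Gamba, I.V. Kolokolov and M. Martellini, arXiv:cond-mat/9406033.
9. P.M. Shmakov, A.P. Dmitriev and V.Yu. Kachorovskii, arXiv:1303.3486.
10. R. Chrétien et al., arXiv:1812.05999.
11. V. Kostrykin and R. Schrader, arXiv:math-ph/0309032; P.D. Hislop and O. Post, arXiv:math-ph/0611022.
12. B. Pal, S.K. Maiti and A. Chakrabarti, arXiv:1210.4267.
13. M. Büttiker, Y. Imry, R. Landauer and S. Pinhas, Phys. Rev. B 31 (1985) 6207.
14. G. Szegő, *Orthogonal Polynomials*, American Mathematical Society, 1939.
15. N.G. de Bruijn and T.A. Springer, Indag. Math. 9 (1947) 406.
16. L.S. Levitov and G.B. Lesovik, JETP Lett. 58 (1993) 230.
17. P.W. Anderson, D.J. Thouless, E. Abrahams and D.S. Fisher, Phys. Rev. B 22 (1980) 3519.
18. H. Furstenberg and H. Kesten, Ann. Math. Statist. 31 (1960) 457.
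19. D.B. Mortimore, J. Lightwave Technol. 6 (1988) 1217.
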